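# Exact Recovery and the Limits of Orthogonal AMP in Spiked Matrix Models with Rotationally Invariant Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For rank-one estimation in rotationally invariant (RI) noise, the best known algorithm is optimal orthogonal approximate message passing (OAMP). Its error depends on the noise only through the limiting spectral density, its fixed-point equations are those of the replica method, and it has been proposed as the optimal polynomial-time estimator. We show that it can be optimal only if the noise has the local eigenvalue statistics of the Gaussian orthogonal ensemble (GOE). First, suppose that the noise singular values are independent and that the signal takes values in a finite alphabet. Above a *constant* signal-to-noise ratio, we recover *every entry* of the signal with $O(\log N)$ singular value decompositions. The OAMP and replica errors are positive at every finite signal-to-noise ratio. Second, for general priors with side information and general RI noise, we construct polynomial-time estimators that strictly outperform optimal OAMP unless the local statistics of the noise converge to the $\mathrm{Sine}_1$ process. Both results hold for rectangular and for symmetric matrices, and neither estimator has access to the individual singular values of the noise.

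## 1 Introduction

We consider the recovery of signals $u\in\mathbb R^M$ and $v\in\mathbb R^N$ from the rectangular or the symmetric spiked model,

$$
\text{(R)}\quad Y=\frac{\theta}{\sqrt{MN}}\,uv^{\mathsf T}+W,\qquad\qquad \text{(S)}\quad Y=\frac{\theta}{N}\,uu^{\mathsf T}+W. \tag{1}
$$

Here $\theta>0$ is the signal-to-noise ratio (SNR). By the *levels* of a matrix we mean its singular values in (R) and its eigenvalues in (S).

For Gaussian noise, the spectral threshold [6], the Bayes risk [7] and the performance of AMP [8] are known. AMP attains the Bayes risk when its state evolution has a unique fixed point, and there is evidence that no efficient method does better in general [9]. The error is positive at any constant SNR. Exact recovery of a sign vector requires $\theta$ of order $\sqrt{\log N}$ [10].

RI noise has Haar distributed singular vectors and an arbitrary spectrum. PCA for this model was analyzed in [11], and AMP in [12, 3]. Dudeja, Liu and Ma [2] derived an optimal OAMP algorithm [13, 14] for (S). They proved that it is the best in a large class of iterative methods, and proposed it as the candidate for the optimal polynomial-time estimator. Chen, Liu and Ma [1] constructed its counterpart for (R).

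The fixed-point equations of both algorithms coincide with replica predictions for the Bayes risk [3, 4, 5]. Those predictions are derived for trace ensembles, which have densities proportional to $e^{-N\operatorname{Tr}V}$. The algorithms, however, behave identically on all RI ensembles with a given spectral density. It is therefore natural to expect that the density determines the statistical and computational limits. A rigorous Bayes risk under general RI noise is posed as an open problem in [1].

We show that the expected answer is false. The spacings between neighbouring levels carry an extensive amount of information about the signal, and this information can be extracted efficiently.

**Our Contributions.**

- **Exact recovery at constant SNR (Theorem 1).** Let the noise levels be drawn independently from the prescribed density, which is the simplest way to generate RI noise. For every finite alphabet, a polynomial-time algorithm recovers $uv^{\mathsf T}$ with no error once $\theta$ exceeds a constant. This holds even when the density is that of Gaussian noise.
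- **OAMP can be optimal only under GOE statistics (Theorem 2).** For any RI ensemble whose local statistics stay away from $\mathrm{Sine}_1$, a data-driven correction lowers the limiting error of optimal OAMP by a positive constant. No local law or other microscopic assumption is made on the noise.
- **Gaussian overlaps force GOE statistics (Proposition 2).** The second result rests on a random matrix theorem. If the overlaps between the signal and neighbouring singular vectors of $Y$ are independent Gaussians, independent of the spacings, then $W$ has $\mathrm{Sine}_1$ statistics.

Several ingredients have precedents. Bogomolny, Gerland and Schmit [15] showed that a rank-one perturbation creates level repulsion in a Poisson spectrum, and our first algorithm uses this effect for inference. Spectral estimation followed by a clean-up stage is familiar from community detection [16]. Bogomolny [17] found Gaussian overlaps for rank-one perturbations of the GOE, and Proposition 2 goes in the converse direction. Its proof uses limits of random Herglotz functions, as in [18], and ends with the loop-equation characterization of Bourgade and Huang [19]. That characterization is applied to a limiting process in a similar way in [20], for random regular graphs.

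*Notation.* We write $n=M$, $\vartheta=\theta\sqrt{M/N}$, and $x\simeq x'$ if $\|x-x'\|^2/n\to0$ in probability. The number of signal channels is $d=2$ in (R) and $d=1$ in (S). In (S) we put $M=N$ and $v=u$, and both left and right singular vectors mean eigenvectors. A singular value decomposition (SVD) counts as a polynomial-time operation.

## 2 Preliminaries

### 2.1 Model and assumptions

**Assumption 1.**

(a) $M\le N$, $M/N\to\delta\in(0,1]$, $\|u\|^2/M\to1$ and $\|v\|^2/N\to1$.

(b) $W=U_W\operatorname{diag}(\sigma)V_W^{\mathsf T}$ with Haar orthogonal factors, which are independent in (R) and equal in (S). The levels $\sigma_1,\dots,\sigma_n$ are deterministic or random, and bounded by a constant. The levels, the Haar factors, and the signals with their side information are independent.

(c) The empirical law of the levels converges weakly in probability to a law with density $\rho$. This density is positive and locally Hölder continuous on a nonempty open set $\mathcal B$. In (R), $\mathcal B\subset(0,\infty)$.

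Throughout, $I\subset\mathcal B$ is a fixed compact interval of positive length.

### 2.2 Resolvents and overlaps

In (S), let $\widehat A=A$, $X=u$ and $\Theta=\theta$. In (R), let

$$
\widehat A=\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},\qquad X=\sqrt2\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad \Theta=\frac{\vartheta}{2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

In both cases $\widehat Y=\widehat W+X\Theta X^{\mathsf T}/n$. We also write $\Theta$ for its limit. Define

$$
m_n(\zeta)=\tfrac1n\operatorname{Tr}(\widehat W-\zeta)^{-1},\qquad F_n(\zeta)=\tfrac1nX^{\mathsf T}(\widehat W-\zeta)^{-1}X,\qquad Q_n=I_d+\Theta F_n,
$$

and define $\tilde m_n,\tilde F_n$ in the same way from $\widehat Y$. The resolvent identity and the logarithmic derivative of $\det(\widehat Y-\zeta)=\det(\widehat W-\zeta)\det Q_n$ give

$$
Q_n=(I_d-\Theta\tilde F_n)^{-1},\qquad F_n=\tilde F_nQ_n,\qquad m_n=\tilde m_n+\tfrac1n\operatorname{Tr}(Q_n\Theta\tilde F_n'). \tag{2}
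$$

By concentration of Haar quadratic forms, as in [1, Lemma 2], these functions converge in probability for fixed nonreal $\zeta$. The functions $m_n$ and $\tilde m_n$ have the same limit $m_\infty$. The difference $F_\infty-m_\infty I_d$ is $0$ in (S) and $(\delta^{-1}-1)\zeta^{-1}\operatorname{diag}(1,-1)$ in (R). Hence all the limits have locally Hölder boundary values at $E\in\mathcal B$, and

$$
\operatorname{Im}m_\infty=\pi\rho,\qquad \operatorname{Im}F_\infty=\pi\rho I_d,\qquad \operatorname{Im}\tilde F_\infty=\pi\rho\,\Sigma,\qquad \Sigma(E):=(Q_\infty Q_\infty^*)^{-1}. \tag{3}
$$

The matrix $\Sigma(E)$ is real and positive definite.

Let $Y=U\operatorname{diag}(y)V^{\mathsf T}$, with $y_1\le\dots\le y_n$, be an SVD chosen uniformly among all SVDs. Put $a=U^{\mathsf T}u$ and $b=V^{\mathsf T}v$. For $i\le n$, the *overlaps* are $z_i=(a_i,b_i)^{\mathsf T}$ in (R) and $z_i=a_i$ in (S). By (3), the measure $\frac1n\sum_iz_iz_i^{\mathsf T}\delta_{y_i}$ converges on $\mathcal B$ to $\Sigma(E)\rho(E)\,dE$.

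### 2.3 State evolution of optimal OAMP

For $s\in(0,\infty)^d$, consider the Gaussian observations

$$
p^{(1)}=s_1a+\sqrt{s_1}\,\xi^{(1)},\qquad p^{(2)}=s_2b+\sqrt{s_2}\,\xi^{(2)}. \tag{4}
$$

The $\xi^{(k)}$ are independent standard Gaussian vectors, independent of $(y,a,b)$. The second channel is absent in (S). Write $p_i\in\mathbb R^d$ for the $i$-th coordinates.

A *linear estimator* applies continuous, dimension-independent matrix denoisers to (4). In (S) it is $\hat u=\Psi(Y)Up^{(1)}$. In (R) it is

$$
\hat u=\Psi_1(YY^{\mathsf T})Up^{(1)}+\Psi_2(YY^{\mathsf T})YVp^{(2)},
$$

with the analogous formula for $\hat v$. Let $\mathcal E_k(s)$ be the infimum of the limiting error per entry in channel $k$. This function is concave in $(1/s_j)_j$, hence continuous.

In the singular bases, a linear estimator reads $\hat z_i=L(y_i)p_i$ for $i\le n$. On $\mathcal B$, the pointwise optimal choice is

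$$
L_s(E)=\Sigma(E)\big(I_d+\operatorname{diag}(s)\Sigma(E)\big)^{-1}. \tag{5}
$$

Let $\mathrm{mmse}_k(r)$ be the minimum mean square error for an entry $\mathsf X$ of the $k$-th signal, given its side information and $r\mathsf X+\sqrt r\,\mathsf Z$ with $\mathsf Z\sim\mathcal N(0,1)$. The state evolution of optimal OAMP, started from $r^0=0$, is

$$
s_k^t=\frac1{\mathrm{mmse}_k(r_k^t)}-1-r_k^t,\qquad r_k^{t+1}=\frac1{\mathcal E_k(s^t)}-1-s_k^t. \tag{6}
$$

This is the recursion of [2] and of [1, Section 3.2]. In the notation of [1], $w_k=r_k/(1+r_k)$, $\rho_k=s_k$, $\mathcal E_1=(1-\langle P^*\rangle_\mu)/s_1$ and $\mathcal E_2=(1-\langle Q^*\rangle_{\tilde\mu})/s_2$.

The next assumption is used only in Section 4.

**Assumption 2.** In each channel, the pairs (signal entry, side information) are i.i.d., and the entries have second moment one. The scalar posterior mean is Lipschitz in the Gaussian observation, uniformly in the side information. The recursion (6) has $s^t\in(0,\infty)^d$ and converges to a finite limit $(r^*,s^*)$ with $s^*\in(0,\infty)^d$.

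The Lipschitz condition holds for all bounded priors. For the spectra considered in [1, 2], the convergence holds whenever $0<\mathrm{mmse}_k(0)<1$; see [1, Proposition 2] and [2]. A nonzero mean or arbitrarily weak side information is therefore enough. The limiting error of optimal OAMP is

$$
\varepsilon_k^{\rm OAMP}=\mathrm{mmse}_k(r_k^*)=\mathcal E_k(s^*)=(1+r_k^*+s_k^*)^{-1}>0.
$$

### 2.4 Results from the literature

**Fact 1 (Kolmogorov, M. Riesz; see [21, Chapter III]).** Let $\nu$ be a finite signed measure on $\mathbb R$. Let $P_\eta$ be the Poisson kernel at height $\eta$, and put $S(x)=\int(t-x-\mathrm i\eta)^{-1}d\nu(t)$. Then

$$
\mathrm{Leb}\{|S|>T\}\le C\|\nu*P_\eta\|_1/T,\qquad \|S\|_p\le C_p\|\nu*P_\eta\|_p\quad(1<p<\infty).
$$

**Fact 2 (Bourgade and Huang [19, Theorem 1.5], case $\beta=1$).** Let $\mathfrak m$ be a random Nevanlinna function whose representing measure is a locally finite sum of unit point masses, with repetitions allowed. Extend it by $\mathfrak m(\bar w)=\overline{\mathfrak m(w)}$, and suppose that its values have all moments. Suppose also that, for all $p\ge0$ and all nonreal $w,w_1,\dots,w_p$,

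$$
\mathbb E\Big[\big(\mathfrak m'(w)+\mathfrak m(w)^2+1\big)\prod_j\mathfrak m(w_j)+2\sum_j\Big(\partial_{w_j}\frac{\mathfrak m(w_j)-\mathfrak m(w)}{w_j-w}\Big)\prod_{l\ne j}\mathfrak m(w_l)\Big]=0.
$$

Then the poles of $\mathfrak m$ form the $\mathrm{Sine}_1$ process, the bulk limit of the GOE, normalized to intensity $1/\pi$.

## 3 Exact Recovery with Independent Noise Levels

In this section the levels $\sigma_j$ are i.i.d. with density $\rho$. The signals are deterministic, with entries in a finite set $\mathcal A$. By enlarging $\mathcal A$ we may assume $\mathcal A=-\mathcal A$.

Consider a candidate $(u',v')$ with $k$ wrong entries, and its residual

$$
W'=Y-\frac{\theta}{\sqrt{MN}}\,u'v'^{\mathsf T}.
$$

The difference $W'-W$ couples neighbouring levels with strength of order $\kappa/n$, where $\kappa=\theta\sqrt{k/n}$. It therefore forces them apart by about that amount. Independent levels contain about $n\kappa=\theta\sqrt{nk}$ pairs that are closer than this, and each such pair provides a noisy measurement of the error vector. Only about $k\log(n/k)$ measurements are needed to locate $k$ errors. Under GOE statistics there would be just $n\kappa^2=\theta^2k$ such pairs.

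### 3.1 The gap-closing algorithm

**Definition 1 (Gap-closing step $\mathcal T_k$).** Put $\kappa=\theta\sqrt{k/n}$ and $\omega=\kappa^{99/100}$. A *cell* is an interval $[j,j+1)\subset nI$ with $j\in\mathbb Z$.

In each cell containing at least two levels of $nW'$, select the closest pair $\tau_1\ge\tau_2$, taking the leftmost in case of ties. Let $\varphi_1,\varphi_2$ and $\psi_1,\psi_2$ be their left and right singular vectors. Set

$$
\Delta=\tau_1-\tau_2,\qquad \alpha_i=\langle\varphi_i,u'\rangle,\qquad \beta_i=\langle\psi_i,v'\rangle,\qquad \chi=\frac{\Delta\,(1-\Delta/\omega)_+}{1+\|\alpha\|^2+\|\beta\|^2},
$$

and sum over the cells:

$$
h_u=\sum\chi\,(\beta_1\varphi_1-\beta_2\varphi_2),\qquad h_v=\sum\chi\,(\alpha_1\psi_1-\alpha_2\psi_2).
$$

The output $\mathcal T_k(u',v')$ is the entrywise rounding to $\mathcal A$ of

$$
\Big(u'+\frac{h_u}{\lambda},\ v'+\frac NM\frac{h_v}{\lambda}\Big),\qquad \lambda=\frac{\vartheta\omega}{d}\;\mathbb E\Big[\frac{\|\mathsf b\|^2}{1+\|\mathsf a\|^2+\|\mathsf b\|^2}\Big]\int_I\rho^2. \tag{7}
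$$

Here $\mathsf a,\mathsf b\sim\mathcal N(0,I_2)$ are independent in (R) and equal in (S).

Each summand points in the direction that most rapidly closes the selected gap. The distance between two candidates is the number of entries in which they differ.

**Proposition 1 (Uniform contraction).** Fix $\theta_1>0$. There are $\kappa_0,c>0$ such that the following holds for all large $n$, all $\theta\ge\theta_1$ and all integers $1\le k\le\kappa_0^2n/\theta^2$. With probability at least $1-\exp(-cn^{1/400})$, the map $\mathcal T_k$ sends every $\mathcal A$-valued candidate within distance $k$ of $(u,v)$ to one within distance $k/2$.

*Proof.* See Appendix A. ∎

**Final algorithm.** Scale the leading singular vectors of $Y$ to norms $\sqrt M$ and $\sqrt N$, and round them to $\mathcal A$. Set $k=\lfloor n/\theta^3\rfloor$. While $k\ge1$, apply $\mathcal T_k$ and replace $k$ by $\lfloor k/2\rfloor$.

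### 3.2 Main result

**Theorem 1 (Exact recovery).** Consider (R) or (S) under Assumption 1, with i.i.d. noise levels and signal entries in a finite set $\mathcal A$. There is a constant $\theta_0=\theta_0(\mathcal A,\rho,I,\delta)$ such that, for every fixed $\theta\ge\theta_0$ and all large $n$, the algorithm outputs $(u,v)$ or $(-u,-v)$ with probability at least $1-\exp(-cn^{1/400})$.

*Proof.* See Appendix A.7. ∎

**Remark 1.** The algorithm uses only $\theta$, $\mathcal A$, $I$ and the number $\int_I\rho^2$. Its failure probabilities are summable. Hence it also succeeds with probability tending to one for almost every fixed sequence of sampled levels, which is the deterministic-spectrum setting of [1, 2]. The limiting Bayes risk for $uv^{\mathsf T}$ is zero when $\theta\ge\theta_0$.

## 4 Optimality of OAMP Requires GOE Statistics

Let $E$ be uniform on $I$ and independent of everything else. The local statistics of the noise are described by the point process

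$$
\Pi_n=\sum_j\delta_{\pi n\rho(E)(\sigma_j-E)}.
$$

Write $\mathrm{MSE}_1=\mathbb E\|\hat u-u\|^2/M$ and $\mathrm{MSE}_2=\mathbb E\|\hat v-v\|^2/N$.

**Theorem 2.** Consider (R) or (S) under Assumptions 1 and 2, with any $\theta>0$. For each $\ell\in\mathbb N$ there is a polynomial-time estimator, depending only on $\ell$, the priors, $\theta$, $\delta$ and $\rho$, with the following properties.

1. In each channel, $\limsup_n\mathrm{MSE}_k\le\varepsilon_k^{\rm OAMP}+1/\ell$.
2. Suppose that $\mathrm{Sine}_1$ is not a limit point of the laws of $\Pi_n$. Then there is $c>0$ such that, for all large $\ell$,

$$
\limsup_{n\to\infty}\sum_{k=1}^d\mathrm{MSE}_k\le\sum_{k=1}^d\varepsilon_k^{\rm OAMP}-c.
$$

If $\Pi_n$ merely fails to converge to $\mathrm{Sine}_1$, the second claim applies along a subsequence.

**Remark 2 (Examples).** The second claim covers independent levels, levels placed at the quantiles of $\rho$, and regular $\beta$-ensembles with $\beta\ne1$ [22]. Thus OAMP is suboptimal whether the spectrum is more rigid or less rigid than that of the GOE. When (6) has a unique fixed point, the Bayes risk in each of these cases lies strictly below the replica value.

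**Remark 3 (Relation to existing optimality results).** The exception for $\mathrm{Sine}_1$ is necessary, as Gaussian noise shows [7]. Regular trace ensembles also have $\mathrm{Sine}_1$ statistics, so the predictions of [3, 4, 5] for those ensembles are not contradicted. Neither are the optimality theorem of [2] and its conjectured analogue in [1]. These concern fixed matrix denoisers, whereas our estimators act nonlinearly in the singular basis.

### 4.1 Local corrections

The first step extracts the Gaussian observation (4) from an OAMP iteration.

**Lemma 1.** There are values of $s$ arbitrarily close to $s^*$ for which a randomized polynomial-time procedure computes vectors that are $\simeq$-equivalent to (4), under a suitable coupling.

*Proof.* See Appendix B.1. ∎

For a fixed radius $R$, record the position and the neighbouring spacings of the $i$-th level:

$$
\Omega_i=\big(y_i,\ (n(y_{i+l+1}-y_{i+l}))_{-R\le l<R}\big).
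$$

A *local test* is a vector with entries $h_i=\chi(\Omega_i)f(p_{i-R},\dots,p_{i+R})$ for $R<i\le n-R$, and zero otherwise. Here $\chi\in C_c(\mathcal B\times[0,\infty]^{2R})$, $f\in C_c^\infty$ and $|\chi|,|f|\le1$. Fix a countable list of local tests that is dense for every $R$. The correlation of a test with the residual of the linear estimator is

$$
\Gamma_k(h)=\frac1n\sum_i\big[z_i-L_s(y_i)p_i\big]_k\,h_i.
$$

**Definition 2.** The overlaps are *locally Gaussian* if, for every $R$, every $\chi$ as above and every bounded continuous $f$,

$$
\mathbb E\,\frac1n\sum_i\chi(\Omega_i)\Big[f(z_{i-R},\dots,z_{i+R})-\int f\,d\mathcal N(0,\Sigma(y_i))^{\otimes(2R+1)}\Big]\longrightarrow0. \tag{8}
$$

**Lemma 2.** Let $p$ be given by (4) with $s=s^*$. Suppose that, along a subsequence, $\mathbb E\Gamma_k(h)\to0$ for every $k$ and every test in the list. Then the overlaps are locally Gaussian along that subsequence.

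*Proof.* See Appendix B.2. ∎

**Proposition 2.** Under Assumption 1, suppose that the overlaps are locally Gaussian along a subsequence and that $\|X\|^2/n$ is uniformly integrable. Then $\Pi_n$ converges in law to $\mathrm{Sine}_1$ along that subsequence.

*Proof.* See Appendix C. ∎

The integrability condition holds under Assumption 2.

### 4.2 Proof of Theorem 2

Apply Lemma 1 with $\|s-s^*\|\le1/\ell$ and $\mathcal E_k(s)\le\varepsilon_k^{\rm OAMP}+1/(2\ell)$. Choose a linear estimator whose errors are within $1/(2\ell)$ of $\mathcal E_k(s)$. Interpolating its denoiser towards (5) by a continuous cutoff does not increase these errors. We may therefore assume that the denoiser equals $L_s$ at all levels in the supports of the first $\ell$ tests.

Following Stein [23], define the computable statistic

$$
\hat\Gamma_k(h)=\frac1n\sum_i\Big\{\Big(\frac{p_i^{(k)}}{s_k}-[L_s(y_i)p_i]_k\Big)h_i-\frac{\partial h_i}{\partial p_i^{(k)}}\Big\}.
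$$

Condition on $(y,a,b)$ in the model (4). By Gaussian integration by parts, $\hat\Gamma_k-\Gamma_k$ is an average of centered, $2R$-dependent variables of bounded variance. It therefore tends to zero in probability. Replacing $p$ by a $\simeq$-equivalent vector changes $\hat\Gamma_k$ by $o_{\mathbb P}(1)$, and changes $h$ and the linear estimate by vectors $\simeq0$.

In channel $k$, choose among the first $\ell$ tests the one that maximizes $|\hat\Gamma_k(h)|$. Add $\hat\Gamma_k(h)h$ to the linear estimate in the singular basis, and rotate back. Since $\|h\|^2\le n$, the squared error changes by at most $n(\hat\Gamma_k^2-2\hat\Gamma_k\Gamma_k+o_{\mathbb P}(1))$. The error per entry is therefore at most

$$
\varepsilon_k^{\rm OAMP}+\frac1\ell-\delta\max_h\Gamma_k(h)^2+o_{\mathbb P}(1). \tag{9}
$$

Finally, project $\hat u$ and $\hat v$ onto the balls of radii $2\sqrt M$ and $2\sqrt N$. This preserves (9) and makes the errors uniformly integrable, so we may take expectations. The first claim follows.

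Suppose now that $\mathrm{Sine}_1$ is not a limit point. We claim that there are $\ell_0$ and $c_0>0$ such that, at $s=s^*$ and for all large $n$, one of the first $\ell_0$ tests has $|\mathbb E\Gamma_k(h)|\ge c_0$ for some $k$. Otherwise a diagonal argument gives a subsequence along which all these expectations tend to zero. Lemma 2 and Proposition 2 would then give a contradiction.

For a fixed test, $\mathbb E\Gamma_k(h)$ is continuous in $s$, uniformly in $n$. For large $\ell$, (9) and Jensen's inequality thus give a total improvement of at least $\delta c_0^2/4-d/\ell$. ∎

## 5 Conclusions and Future Work

Under RI noise, both the Bayes risk and the best error attainable in polynomial time depend on the level spacings. GOE statistics are necessary for the optimality of OAMP, and independent levels allow exact recovery at constant SNR. The following questions remain open.

- **Sharp thresholds.** We have not optimized $\theta_0$, and the value given by the proof is very large. The statistical and algorithmic thresholds for exact recovery are unknown.
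- **The Bayes risk below the threshold.** Theorem 2 gives a strict inequality but no formula.
- **Spectral initialization.** Theorem 2 assumes side information or a nonzero mean. We have not treated the spectrally initialized iteration of [1].

## References

1. H. Chen, S. Liu, J. Ma. Orthogonal approximate message passing with optimal spectral initializations for rectangular spiked matrix models. arXiv:2512.19334.
2. R. Dudeja, S. Liu, J. Ma. Optimality of approximate message passing algorithms for spiked matrix models with rotationally invariant noise. arXiv:2405.18081.
3. J. Barbier, F. Camilli, M. Mondelli, M. Sáenz. Fundamental limits in structured principal component analysis and how to reach them. *PNAS*, 2023.
4. J. Barbier, F. Camilli, M. Mondelli, Y. Xu. Information limits and Thouless–Anderson–Palmer equations for spiked matrix models with structured noise. arXiv:2405.20993.
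5. Q. Chen, R. Skerk, J. Barbier, F. Camilli, J. Ma, H. Zhang. Information-theoretic limits for rectangular spiked matrix models with rotationally invariant noise. arXiv:2610.16797.
6. J. Baik, G. Ben Arous, S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.*, 2005.
7. M. Lelarge, L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields*, 2019.
8. A. Montanari, R. Venkataramanan. Estimation of low-rank matrices via approximate message passing. *Ann. Statist.*, 2021.
9. A. Montanari, A. Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. *Probab. Theory Related Fields*, 2025.
10. A. Bandeira. Random Laplacian matrices and convex relaxations. *Found. Comput. Math.*, 2018.
11. F. Benaych-Georges, R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.*, 2012.
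12. Z. Fan. Approximate message passing algorithms for rotationally invariant matrices. *Ann. Statist.*, 2022.
13. J. Ma, L. Ping. Orthogonal AMP. *IEEE Access*, 2017.
14. S. Rangan, P. Schniter, A. Fletcher. Vector approximate message passing. *IEEE Trans. Inform. Theory*, 2019.
15. E. Bogomolny, U. Gerland, C. Schmit. Singular statistics. arXiv:nlin/0012003.
16. E. Abbe, A. Bandeira, G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory*, 2016.
17. E. Bogomolny. Modification of the Porter–Thomas distribution by rank-one interaction. arXiv:1608.07044.
18. M. Aizenman, S. Warzel. On the ubiquity of the Cauchy distribution in spectral problems. *Probab. Theory Related Fields*, 2015.
19. P. Bourgade, J. Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.
20. Y. He, J. Huang, X. Wang. Bulk universality of random regular graphs. arXiv:2610.08127.
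21. J. Garnett. *Bounded Analytic Functions*. Springer, 2007.
22. P. Bourgade, L. Erdős, H.-T. Yau. Universality of general $\beta$-ensembles. *Duke Math. J.*, 2014.
23. C. Stein. Estimation of the mean of a multivariate normal distribution. *Ann. Statist.*, 1981.
24. S. Dasgupta, A. Gupta. An elementary proof of a theorem of Johnson and Lindenstrauss. *Random Structures Algorithms*, 2003.

## Appendix A: Proofs of Proposition 1 and Theorem 1

Constants in this appendix depend only on $\mathcal A,\rho,I,\delta,\theta_1$. We take $\kappa_0$ small and $n$ large. Put $T=\kappa^{-1/100}$, so that $\omega=\kappa T$.

Call an event *negligible* if its probability is at most $C\sqrt n\exp(-cn\kappa^2\sqrt T)$. We have

$$
n\kappa^2\sqrt T=k\theta^2\kappa^{-1/200}\ge ck(n/k)^{1/400}.
$$

There are at most $\exp(Ck\log(n/k))$ candidates within distance $k$, and $n/k\ge\theta_1^2/\kappa_0^2$ is large. By a union bound, it suffices to show that failure is negligible for each fixed candidate $(u',v')$.

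### A.1 Gaussian coordinates

Let $e_u=u'-u$. Choose $B_u\in\mathbb R^{M\times2}$ with $B_u^{\mathsf T}B_u=MI_2$ such that

$$
u'=B_u(c_u,0)^{\mathsf T},\qquad e_u=B_u(c_u',\epsilon_u)^{\mathsf T},\qquad c_u>0.
$$

Since $e_u$ is bounded and $k$-sparse, we have $c_u=1+o(1)+O(k/n)$, $c_u'=O(k/n)$ and $\epsilon_u=O(\sqrt{k/n})$. Define the same objects for $v$, with $N$ in place of $M$.

The main estimate is the following. For any fixed $\varepsilon>0$, if $\kappa_0$ is small enough, then outside a negligible event

$$
Z:=(B_u^{\mathsf T}h_u,\,B_v^{\mathsf T}h_v)=-n\lambda\,(0,\epsilon_u,0,\epsilon_v)+O(\varepsilon n\omega\kappa). \tag{10}
$$

Write the uniform frame $U_W^{\mathsf T}B_u$ as $G_uS_u$, where $G_u$ has i.i.d. standard Gaussian entries and $S_u=(G_u^{\mathsf T}G_u/M)^{-1/2}$. Do the same for $v$. Outside a negligible event, $S_u$ and $S_v$ equal $I_2+O(\sqrt\kappa)$.

Let $G$ be the matrix $\sqrt d\operatorname{diag}(B_uS_u^{-1},B_vS_v^{-1})$, expressed in an eigenbasis of $\widehat W$. In (S), keep only the first block. Since

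$$
n(W'-W)=-\vartheta\,(e_uv'^{\mathsf T}+u'e_v^{\mathsf T}-e_ue_v^{\mathsf T}),
$$

in this basis we have

$$
n\widehat{W'}=D+GKG^{\mathsf T},\qquad D=\operatorname{diag}(t_j),\qquad \|K\|\le C\kappa,\qquad \operatorname{Tr}G^{\mathsf T}G\le Cn.
$$

The rows $g_j$ of $G$ that belong to the levels $t_j=n\sigma_j$ are i.i.d. $\mathcal N(0,I_{2d})$, independent of $\sigma$.

Fix a compact interval $I^+\subset\mathcal B$ containing $I$ in its interior. To bound the probability of an event determined by the marked points $(t_j,g_j)$ in $nI^+$, we may replace them by a Poisson process of intensity $\rho(t/n)$ with Gaussian marks. This costs a factor $C\sqrt n$, since a Poisson variable of mean $n$ equals $n$ with probability at least $c/\sqrt n$.

### A.2 Distant levels

Let $F(\zeta)=\sum_jg_jg_j^{\mathsf T}/(t_j-\zeta)$. For a cell $J$, let $\zeta_J$ be its midpoint plus $\mathrm i$, and let $J^+$ be the union of $J$ and the two adjacent unit intervals. Call $J$ *good* if $\|F(\zeta_J)\|\le T$, and *bad* otherwise. We show that, outside a negligible event,

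$$
\#\{\text{bad cells}\}\le Cn\kappa^2/\sqrt T. \tag{11}
$$

The points outside $nI^+$ contribute $O(1)$ to $F(\zeta_J)$. Group the other points by unit intervals. Call an interval *heavy* if its mass $\sum\|g_j\|^2$ exceeds $\sqrt T$, and *light* otherwise.

In the Poisson model the masses are independent, and $\mathbb Ee^{\text{mass}/4}\le C$. Hence the total heavy mass $\mathcal M$ satisfies

$$
\mathbb Ee^{\mathcal M/8}\le\exp\big(Cne^{-\sqrt T/8}\big).
$$

It follows that $\mathcal M\le n\kappa^2\sqrt T$ outside a negligible event.

Any partial sum $F_0$ of $F$ satisfies $\|F_0'(x+\mathrm i)\|\le\operatorname{Tr}\operatorname{Im}F_0(x+\mathrm i)\le C\|F_0(x+\mathrm i)\|$. Its norm therefore varies by a bounded factor across a cell, so Fact 1 can be used to count cells.

By the weak-type bound, the heavy part exceeds $T/3$ at no more than $C\mathcal M/T$ of the points $\zeta_J$. The light part has imaginary part at most $C\sqrt T$, with integral at most $Cn$. By the $L^p$ bound, it exceeds $T/3$ at no more than $C_pnT^{-p/2}$ of these points. Taking $p=500$ proves (11).

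Different cells contribute orthogonal vectors of norm at most $\omega$ to $h_u$, and likewise to $h_v$. By (11), the bad cells therefore contribute $O(n\omega\kappa T^{-1/4})$ to $Z$.

Now let $J$ be good. Taking imaginary parts gives $\sum_j\|g_j\|^2/|t_j-\zeta_J|^2\le CT$. In particular, the mass in $J^+$ is at most $C_0T$.

Let $\tau$ be a real number within $1/2$ of $J$, and let $P$ be a set of indices with $t_j\in J^+$. Suppose that all $t_j$ with $j\notin P$ are at distance at least $x$ from $\tau$, where $0<x\le1$. Comparing with $F(\zeta_J)$ term by term gives

$$
\Big\|\sum_{j\notin P}\frac{g_jg_j^{\mathsf T}}{t_j-\tau}\Big\|\le\frac{CT}x,\qquad \sum_{j\notin P}\frac{\|g_j\|^2}{(t_j-\tau)^2}\le\frac{CT}{x^2}. \tag{12}
$$

Also, $G^{\mathsf T}(D+GKG^{\mathsf T}-\zeta_J)^{-1}G=F(I+KF)^{-1}$ has norm at most $2T$. Its imaginary part shows that every unit eigenvector $w$ of $D+GKG^{\mathsf T}$ with eigenvalue in $J$ satisfies

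$$
\|G^{\mathsf T}w\|^2\le CT. \tag{13}
$$

### A.3 Locating the close pairs

Let $0\le\varsigma\le1$. If $\tau\notin\{t_j\}$ is an eigenvalue of $D+\varsigma GKG^{\mathsf T}$, then $\|F(\tau)\|\|K\|\ge1$. By (12), every eigenvalue within $1/2$ of a good cell is therefore at distance less than $\eta:=C_1\kappa T$ from some $t_j$. We take $C_1\ge1$ large.

We use three terms.

- Two points $t_j,t_l$ form a *close pair* if $|t_j-t_l|\le4\eta$.
- A cell is *active* if it contains a close pair.
- A cell $J$ is *crowded* if $J^+$ contains two close pairs, or contains a close pair lying within $10\sqrt\kappa$ of a third point in $J^+$ or of an endpoint of $J$.

In the Poisson model, a cell is active with probability $O(\eta)$ and crowded with probability $O(\eta\sqrt\kappa)$. These events are independent for cells in one residue class modulo 3. By Chernoff's bound, outside a negligible event,

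$$
\#\{\text{active cells}\}\le Cn\eta,\qquad \#\{\text{crowded cells}\}\le Cn\eta\sqrt\kappa. \tag{14}
$$

By (13), each good cell contributes $O(\omega\sqrt T)$ to $Z$. The good crowded cells thus contribute $O(n\omega\kappa\cdot\sqrt\kappa\,T^{3/2})$ in total.

Let $J$ be good and not crowded. A component of $\bigcup_j[t_j-\eta,t_j+\eta]$ that meets $J$ contains at most two of the $t_j$. No eigenvalue crosses its boundary as $\varsigma$ runs from 0 to 1. It therefore contains as many levels of $nW'$ as points $t_j$.

Suppose that two levels of $nW'$ in $J$ are within $\omega$ of each other. The points $t_j$ in their components lie in an interval of length $9\eta$ and include a close pair. Since $J$ is not crowded, there are exactly two such points, they lie in $J$, and they form its only close pair.

Consequently, $J$ contributes nothing if it is inactive. If it is active, its contribution comes from the two levels $\tau_1\ge\tau_2$ attached to its close pair $P=\{j,l\}$. These levels lie in $J$, satisfy $\Delta\le6\eta$, and are at distance at least $\sqrt\kappa$ from all other $t_i$.

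### A.4 Reduction to two levels

Consider such an active cell. Let $w_1,w_2$ be the unit eigenvectors for $\tau_1,\tau_2$, and put $\gamma_i=G^{\mathsf T}w_i$. A subscript $P$ denotes restriction to the rows in $P$.

For either eigenvector, the entries off $P$ are $-g_i^{\mathsf T}K\gamma/(t_i-\tau)$. Hence (12) and (13) give

$$
\|w_{P^c}\|^2\le C\kappa T^2,\qquad \|\gamma-G_P^{\mathsf T}w_P\|\le C\sqrt\kappa\,T^{3/2}.
$$

Let $K_0=K+O(\kappa^{3/2})$ be the deterministic matrix obtained from $K$ by replacing $S_u,S_v$ with $I_2$. Define

$$
H=\operatorname{diag}(t_j,t_l)+G_PK_0G_P^{\mathsf T},\qquad A=2H-(\operatorname{Tr}H)I_2.
$$

The eigenvector equation on $P$ gives $(H-\tau)w_P=O(\kappa^{3/2}T^2)$. The $2\times2$ matrix $O_P=[w_{1,P},w_{2,P}]$ is orthogonal up to $O(\kappa T^2)$. Therefore

$$
A=\Delta\,O_P\operatorname{diag}(1,-1)O_P^{\mathsf T}+O(\kappa^{3/2}T^2).
$$

It follows that

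$$
\begin{aligned}
\Delta&=\|A\|+O(\kappa^{3/2}T^2),\\
\Delta(\gamma_1\gamma_1^{\mathsf T}-\gamma_2\gamma_2^{\mathsf T})&=G_P^{\mathsf T}AG_P+O(\kappa^{3/2}T^3),\\
\gamma_1\gamma_1^{\mathsf T}+\gamma_2\gamma_2^{\mathsf T}&=G_P^{\mathsf T}G_P+O(\sqrt\kappa\,T^2).
\end{aligned}
$$

We have $\gamma_i=(S_u^{-1}B_u^{\mathsf T}\varphi_i,\,S_v^{-1}B_v^{\mathsf T}\psi_i)$, so these three quantities determine the contribution of the cell to $Z$. Name the columns of $G_P$ as $\mathsf a,\xi,\mathsf b,\xi'\in\mathbb R^2$, with $\mathsf b=\mathsf a$ and $\xi'=\xi$ in (S). Up to $O(\kappa^{3/2}T^4)$, the contribution is

$$
f(t_j-t_l,G_P)=\frac{(1-\|A\|/\omega)_+}{1+c_u^2\|\mathsf a\|^2+c_v^2\|\mathsf b\|^2}\,\big(c_v\mathsf a^{\mathsf T}A\mathsf b,\ c_v\xi^{\mathsf T}A\mathsf b,\ c_u\mathsf b^{\mathsf T}A\mathsf a,\ c_u\xi'^{\mathsf T}A\mathsf a\big).
$$

For any cell $J$, put $Z_J=f(t_j-t_l,G_P)$ if $J$ contains exactly one close pair and that pair has mass at most $C_0T$. Put $Z_J=0$ otherwise. Then $\|Z_J\|\le C\omega\sqrt T$. Combining the bounds above with (11) and (14) gives

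$$
Z=\sum_JZ_J+O(n\omega\kappa T^{-1/4}). \tag{15}
$$

### A.5 The sum over cells

In the Poisson model, the $Z_J$ are independent, with variances $O(\eta\omega^2T)$. By Bernstein's inequality, their sum deviates from its mean by $\varepsilon n\omega\kappa$ with probability at most $C\exp(-c\varepsilon^2n\kappa/T^2)$. This is negligible, so it remains to compute the mean.

For a pair of mass at most $C_0T$, the function $f$ vanishes unless the pair is close, by the choice of $C_1$. Larger masses have probability $O(e^{-cT})$. Given one close pair, a second occurs with probability $O(\eta)$. The Mecke formula therefore gives

$$
\mathbb EZ_J=\frac12\iint_{J^2}\rho(t/n)\rho(t'/n)\,\mathbb Ef(t-t',G_P)\,dt\,dt'+O(\eta^2\omega\sqrt T).
$$

Let $f_0$ denote $f$ with $K_0$ replaced by zero. It is odd in $t-t'$, so subtracting it does not change the integral. The map $A\mapsto(1-\|A\|/\omega)_+A$ is Lipschitz with an absolute constant. Hence

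$$
\|f-f_0\|\le C\kappa\|G_P\|^3\,\mathbf 1\{|t-t'|\le\omega+C\kappa\|G_P\|^2\}.
$$

Let $\rho_J$ be the value of $\rho(\cdot/n)$ at the midpoint of $J$. By the uniform continuity of $\rho$ on $I$,

$$
\mathbb EZ_J=\tfrac12\rho_J^2\;\mathbb E\int_{\mathbb R}f(x,G_P)\,dx+O(\varepsilon\omega\kappa).
$$

Change variables from $x$ to $A_{11}=-A_{22}$, which is a translation. The diagonal part of $A$ then integrates to zero by oddness. Moreover, $\int(1-\|A\|/\omega)_+\,dx=\omega+O(|A_{12}|)$, and

$$
A_{12}=-\vartheta\big[c_v\epsilon_u(\xi_1\mathsf b_2+\xi_2\mathsf b_1)+c_u\epsilon_v(\xi'_1\mathsf a_2+\xi'_2\mathsf a_1)\big]+O(\kappa^2\|G_P\|^2).
$$

Now average over $\xi$ and $\xi'$. The first and third components of the integral vanish, up to $O(\kappa^2)$. For the second component, use $\mathbb E_\xi(\xi_1\mathsf b_2+\xi_2\mathsf b_1)^2=\|\mathsf b\|^2$. Given $\mathsf a$ and $\mathsf b$, the two terms in the bracket are independent in (R) and equal in (S). The second component is therefore

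$$
-\frac2d\,\vartheta\omega\,\epsilon_u\;\mathbb E\frac{\|\mathsf b\|^2}{1+\|\mathsf a\|^2+\|\mathsf b\|^2}+O(\varepsilon\omega\kappa).
$$

The fourth component is the same with $\epsilon_v$ in place of $\epsilon_u$. Finally, $\sum_J\rho_J^2=(1+o(1))\,n\int_I\rho^2$. Together with (7) and (15), this proves (10).

### A.6 Rounding

Let $x_0$ be one fifth of the smallest spacing in $\mathcal A$. We use the following bound. Let $w\in\mathbb R^m$ have uniformly distributed direction in a subspace of codimension at most two. For $0<q\le m/4$,

$$
\mathbb P\big(\|w\|^2\le m\varsigma^2,\ \#\{i:|w_i|>x_0\}>q\big)\le e^{-cq/\varsigma^2}\qquad\text{if }\varsigma^{-2}\ge C\log(em/q). \tag{16}
$$

To see this, take a union bound over sets of $\lfloor q\rfloor+1$ coordinates, and apply the tail bound for projections of a uniform vector [24, Lemma 2.2].

Split $h_u=h_u^\parallel+h_u^\perp$ along the range of $B_u$. Since $\lambda$ is of order $\theta\omega$, (10) gives

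$$
\|e_u+h_u^\parallel/\lambda\|^2\le C\varepsilon^2k.
$$

For small $\varepsilon$, at most $k/8$ entries of this vector exceed $x_0$ in absolute value.

The law of $W$ is invariant, and $h_u$ is equivariant, under the rotations that fix the range of $B_u$ pointwise. Hence $h_u^\perp$ has uniform direction. By (11) and (14), at most $Cn\eta$ cells contribute, so $\|h_u^\perp/\lambda\|^2\le Cn\omega/\theta^2$.

Apply (16) with $q=k/8$ and $\varsigma^2=C\omega/\theta^2$. Its condition holds because $n/k=\theta^2/\kappa^2$. Its bound $e^{-ck\theta^2/\omega}$ is negligible. Thus at most $k/8$ entries of $h_u^\perp/\lambda$ exceed $x_0$ in absolute value.

Since

$$
u'+h_u/\lambda-u=(e_u+h_u^\parallel/\lambda)+h_u^\perp/\lambda,
$$

rounding makes at most $k/4$ errors in $u$. The same holds for $v$. This proves Proposition 1. ∎

### A.7 Proof of Theorem 1

Let $\varphi,\psi$ be the leading singular vectors of $Y$. Since $\|W\|\le C$, the Davis–Kahan theorem gives, up to a common sign of $\varphi$ and $\psi$,

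$$
\sqrt M\varphi=\big(1+O(1/\theta)+o(1)\big)u+w,\qquad w\perp u,\qquad \|w\|^2\le CM/\theta^2,
$$

and similarly for $\psi$. By rotational invariance, $w$ has uniform direction in $u^\perp$.

For large $\theta$, apply (16) with $\varsigma^2=C/\theta^2$ and $q=\lfloor n/\theta^3\rfloor/2$. With probability $1-O(e^{-cn/\theta})$, the initial candidate is within distance $\lfloor n/\theta^3\rfloor$ of $(u,v)$ or of $(-u,-v)$.

Every value of $k$ used by the algorithm has $\kappa\le\theta^{-1/2}$, which is at most $\kappa_0$ for large $\theta$. Apply Proposition 1 with $\theta_1=1$ to these $O(\log n)$ values and to both signals $\pm(u,v)$, which generate the same $Y$. Each step halves the bound on the distance, and the last step reduces it to zero. ∎

## Appendix B: Proofs of Lemmas 1 and 2

### B.1 Proof of Lemma 1

We use the conditioning technique of [14, 12]. Condition on the signals, the side information and $(y,a,b)$. The model is invariant under rotations that fix the signals. Hence $U$ is Haar distributed subject to $Ua=u$. In (R), $V$ is independently Haar distributed subject to $Vb=v$. We describe the first channel, and the second runs in parallel. Inner products below are normalized by the dimension and taken in the limit.

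*An identity.* Let $\|x\|^2=1$ and $q=rx+\sqrt r\,\xi$, with $\xi$ an independent standard Gaussian vector. Let $\hat x$ have error $e>0$, and suppose that $x-\hat x$ is orthogonal to $\hat x$ and to $q$. Put $\bar s=1/e-1-r$ and $f=\hat x/e-q-\bar sx$. Expanding the inner products gives

$$
\langle f,x\rangle=0,\qquad \langle f,q-rx\rangle=0,\qquad \|f\|^2=\bar s. \tag{17}
$$

The hypothesis holds for the scalar posterior mean. It also holds, with $(a,p^{(1)},s_1)$ in place of $(x,q,r)$, for the least-squares estimator in any finite-dimensional space of linear estimators that contains the constant denoisers.

*The iteration.* Fix $\tau>0$, and start from $q^0=0$ and $r^0=0$. Let $\hat u^t$ be the posterior mean applied to $q^t$, with error $e_t=\mathrm{mmse}_1(r^t)$. Let $\hat a^t$ be a least-squares estimator as above, applied to the vectors $p^t$ of all channels. Choose it so that its error $e_t'$ is within $\tau$ of $\mathcal E_1(s^t)$. With fresh standard Gaussian vectors $\zeta^t,\zeta'^t$, set

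$$
\begin{aligned}
\bar s_t&=1/e_t-1-r^t,& p^t&=\frac{\bar s_t}{\bar s_t+\tau^2}\,U^{\mathsf T}\big(\hat u^t/e_t-q^t+\tau\zeta^t\big),& s^t&=\frac{\bar s_t^2}{\bar s_t+\tau^2},\\
\bar r_t&=1/e_t'-1-s^t,& q^{t+1}&=\frac{\bar r_t}{\bar r_t+\tau^2}\,U\big(\hat a^t/e_t'-p^t+\tau\zeta'^t\big),& r^{t+1}&=\frac{\bar r_t^2}{\bar r_t+\tau^2}.
\end{aligned}
$$

Write the two vectors in parentheses as $\bar s_tu+f_t$ and $\bar r_ta+f_t'$.

*The induction.* We claim that $U^{\mathsf T}f_t\simeq\Xi_t$ and $Uf_t'\simeq\Xi_t'$. Here $(\Xi_t)_t$ and $(\Xi_t')_t$ have i.i.d. centered Gaussian rows, whose covariances are the limiting Gram matrices of $(f_t)$ and $(f_t')$. These two families are independent of each other, of those in the other channel, and of the variables on which we conditioned.

Assume the claim for all earlier steps. Then $q^t-r^tu$ is equivalent to Gaussian noise of variance $r^t$. Since the denoisers are Lipschitz, we may compute inner products using this Gaussian noise. Their limits exist by the law of large numbers and, for linear estimators, by Section 2.2.

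By (17), $f_t$ is orthogonal to $u$ and to the noise in $q^t$. Each earlier $\Xi_j'$ is a multiple of that noise plus an independent Gaussian vector. So $f_t$ is orthogonal to every earlier $\Xi_j'$ as well.

Given the past, $U^{\mathsf T}$ is determined on the span of $u$, $(f_j)_{j<t}$ and $(Uf_j')_{j<t}$, and is Haar distributed on the orthogonal complement. The limiting Gram matrix of these three groups is block diagonal. It is nonsingular because $\tau>0$. Hence the projection of $f_t$ onto the span is equivalent to a deterministic combination of the $f_j$.

The image of the remainder is uniform on a sphere of bounded codimension. It is therefore equivalent to a multiple of a fresh Gaussian vector. This proves the claim for $U^{\mathsf T}f_t$. The same argument, with the two sides exchanged, proves it for $Uf_t'$.

Thus $p^t$ is equivalent to (4) with $s=s^t$. For fixed $t$, the parameters converge to those of (6) as $\tau\to0$, by continuity of $\mathrm{mmse}_k$ and $\mathcal E_k$. Take $t$ large and then $\tau$ small. ∎

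### B.2 Proof of Lemma 2

Choose $i$ uniformly in $\{1,\dots,n\}$. Consider $y_i$ together with the sequences of scaled spacings and overlaps centered at $i$. Their laws are tight, since the spacings take values in $[0,\infty]$ and $\mathbb E\|z_i\|^2\le C$.

Take any subsequential limit $(\Omega,(z_l)_{l\in\mathbb Z})$, where $\Omega$ consists of the position $y$ and all the spacings. Its law is invariant under index shifts. Adjoin the observations $p_l$ from (4).

By the second-moment bound, the expectations $\mathbb E\Gamma_k(h)$ pass to the limit. Density of the tests and shift invariance then give, on $\{y\in\mathcal B\}$,

$$
\mathbb E[z_l\mid\Omega,p_{-R},\dots,p_R]=L_{s^*}(y)\,p_l\qquad(|l|\le R).
$$

Given $\Omega$, the vector $(p_{-R},\dots,p_R)$ has a smooth positive density. By Tweedie's formula, the gradient of its logarithm in $p_l$ is the conditional mean above minus $\operatorname{diag}(s^*)^{-1}p_l$. This is the gradient obtained when the $z_l$ are i.i.d. $\mathcal N(0,\Sigma(y))$, so the two densities coincide.

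Dividing the characteristic functions by that of the noise shows that the $z_l$ are i.i.d. $\mathcal N(0,\Sigma(y))$ given $\Omega$. Every subsequential limit has this property, which proves (8). ∎

## Appendix C: Proof of Proposition 2

Order the levels of $W$ increasingly, and let $g_j\in\mathbb R^d$ be the overlaps of the signals with the corresponding singular vectors. These are coordinates of independent uniform points on spheres. So $(\sigma_j,g_j)$ satisfies (8) with $\Sigma=I_d$. We show that Gaussian overlaps for both $W$ and $Y$ imply the loop equations.

### C.1 A local law

Put $w_0=m_\infty(E)$. By (3), the matrices

$$
C_W=F_\infty(E)-w_0I_d,\qquad C_Y=\tilde F_\infty(E)-w_0\Sigma(E)
$$

are real. Let $\zeta=E+\mathrm iL/n$. In this subsection, limits are taken in probability, as $n\to\infty$ and then $L\to\infty$. We first show that

$$
\tilde F_n(\zeta)-\tilde m_n(\zeta)\Sigma(E)\to C_Y,\qquad F_n(\zeta)-m_n(\zeta)I_d\to C_W. \tag{18}
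$$

The two proofs are identical, and we give the first.

Let $\nu_n$ and $\mu_n$ be the measures whose Stieltjes transforms are $\tilde F_n$ and $\tilde m_n$. Let $\phi$ be a smooth cutoff, compactly supported in $\mathcal B$ and equal to one near $I$. The expression in (18) equals

$$
\int\frac{\phi\,(d\nu_n-\Sigma\,d\mu_n)}{x-\zeta}+\int\frac{(1-\phi)\,d\nu_n}{x-\zeta}+\int\frac{\phi(x)\Sigma(x)-\Sigma(E)}{x-\zeta}\,d\mu_n.
$$

By Hölder continuity, the last kernel is bounded by $C|x-E|^{\alpha-1}$ for some $\alpha>0$. This bound is integrable in $E$. So the last two terms converge to the corresponding integrals for the limiting measures. Their sum is $C_Y$, because the first term vanishes for the limiting measures.

For the first term, put $D_i=\phi(y_i)(z_iz_i^{\mathsf T}-\Sigma(y_i))$ and let $i$ be a uniform index. By (8), $\phi(y_i)\|z_i\|^2$ converges in law. By (3), its mean converges to the mean of its limit. Hence $\|D_i\|$ is uniformly integrable, and (8) gives

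$$
\limsup_n\ \mathbb E\Big\|\frac1R\sum_{l=0}^{R-1}D_{i+l}\Big\|\le\frac C{\sqrt R}.
$$

Let $P=P_{L/n}$ be the Poisson kernel. For $0\le l<R$,

$$
\|P(\cdot-y_{i+l})-P(\cdot-y_i)\|_1\le\min\{2,\ n(y_{i+R}-y_i)/L\}.
$$

The right side has average $O(R/L)$ over $i$. Now write $\frac1n\sum_iD_iP(\cdot-y_i)$ as an average of its $R$ index shifts, and replace each $P(\cdot-y_{i+l})$ by $P(\cdot-y_i)$. By uniform integrability, the expected $L^1$ norm of the sum is at most $C/\sqrt R+o(1)$. Since $R$ is arbitrary, Fact 1 shows that the first term tends to zero. This proves (18).

By interlacing, $|\tilde m_n(\zeta)-m_n(\zeta)|\le C/L$. By Fact 1, $m_n(\zeta)$ is tight, uniformly in $n$ and $L$. Substituting (18) into (2) gives $\mathcal P(m_n(\zeta))\to0$, where

$$
\mathcal P(x)=\big(I_d-\Theta(C_Y+x\Sigma)\big)\big(I_d+\Theta(C_W+xI_d)\big)-I_d.
$$

This quadratic has real coefficients and vanishes at $w_0$. It therefore equals $-\Theta\Sigma\Theta\,(x-w_0)(x-\bar w_0)$. Since $\operatorname{Im}m_n(\zeta)>0$, we conclude that

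$$
m_n(\zeta)\to w_0,\qquad \tilde m_n(\zeta)\to w_0. \tag{19}
$$

### C.2 The microscopic limit

Let $t_j=n(\sigma_j-E)$ and $\tilde t_i=n(y_i-E)$. Shift the indices so that index 0 belongs to the first nonnegative point. Averaging over $E$ gives, for every interval $J$,

$$
\mathbb E\sum_{t_j\in J}(1+\|g_j\|^2)+\mathbb E\sum_{\tilde t_i\in J}(1+\|z_i\|^2)\le C|J|. \tag{20}
$$

This bound makes the two point processes tight. It also controls the tails of all sums whose kernels decay quadratically. By (18) and (19), the four resolvent functions evaluated at $E+w/n$ are then tight as holomorphic functions of $w$.

Pass to a joint subsequential limit, and call the limiting functions $m,\tilde m,F,\tilde F$. By (20),

$$
\operatorname{Im}m(w)=\sum_j\frac{\operatorname{Im}w}{|t_j-w|^2},
$$

and similarly for $\tilde m$. By (19), both limiting processes are almost surely nonempty. They are stationary because $E$ is uniform, so they are unbounded in both directions. We may therefore assume that the labelled points and their marks converge as well.

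Averaging over $E$ weights each index by the length of the preceding gap. Expectations of compactly supported functions of $E$ and of finitely many marked points thus have the form appearing in (8), up to $o(1)$. Consequently, in the limit:

- given $(E,t)$, the $g_j$ are i.i.d. $\mathcal N(0,I_d)$;
- given $(E,\tilde t)$, the $z_i$ are i.i.d. $\mathcal N(0,\Sigma(E))$.

By (20),

$$
m(w)-m(\mathrm iL)=\sum_j\Big(\frac1{t_j-w}-\frac1{t_j-\mathrm iL}\Big).
$$

Analogous formulas hold for $\tilde m$ and, with weights $g_jg_j^{\mathsf T}$ or $z_iz_i^{\mathsf T}$, for $F$ and $\tilde F$. Let $L\to\infty$ and use (18) and (19). We find that $m$ is a function of $(E,t)$, that $\tilde m$ is a function of $(E,\tilde t)$, and that

$$
F(w)=C_W+m(w)I_d+\sum_j\frac{g_jg_j^{\mathsf T}-I_d}{t_j-w},\qquad \tilde F(w)=C_Y+\tilde m(w)\Sigma+\sum_i\frac{z_iz_i^{\mathsf T}-\Sigma}{\tilde t_i-w}. \tag{21}
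$$

Conditionally on the respective points, these series have independent centered terms and square-summable coefficients. They converge in every conditional $L^p$.

With $Q=I_d+\Theta F$, the identities (2) and the interlacing bound become

$$
Q=(I_d-\Theta\tilde F)^{-1},\qquad F=\tilde FQ,\qquad m=\tilde m+\operatorname{Tr}(Q\Theta\tilde F'),\qquad |m-\tilde m|\le\frac C{|\operatorname{Im}w|}. \tag{22}
$$

From now on we condition on $E$.

### C.3 Gaussian integration by parts

Fix a finite set $\mathcal W$ of nonreal points that is closed under conjugation, and fix $w\in\mathcal W$. Let $\Phi$ be a smooth, compactly supported function of the values of $m$ on $\mathcal W$. Write $\Phi_x$ for its Wirtinger derivative with respect to $m(x)$. Functions written without an argument are evaluated at $w$.

For fixed $\tilde t$, equations (21) and (22) express $\tilde F,Q,F,m$ as functions of the $z_i$. They are smooth in any finite set of the $z_i$, because the remaining marks keep $\operatorname{Im}\tilde F$ definite. Define

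$$
B=Q\Theta^{-1},\qquad V_i=\Phi\,\frac{B^{\mathsf T}z_i}{\tilde t_i-w}.
$$

Gaussian integration by parts gives

$$
\mathbb E\sum_{|i|\le R}\big(\operatorname{div}_{z_i}V_i-z_i^{\mathsf T}\Sigma^{-1}V_i\big)=0. \tag{23}
$$

To justify this, note that $m(w)$ and $\tilde m(w)$ are bounded on the support of $\Phi$. On that event, (21) shows that $F$, $\tilde F$ and their derivatives at the points of $\mathcal W$ have all moments. The same bounds allow $R\to\infty$. The series in (i) below converges in $L^2$ on that event. Those in (ii) and (iii) are dominated by a multiple of $\sum_i\|z_i\|^2/|\tilde t_i-w|^2$, times factors with all moments.

The sum in (23) has three parts. We use the identities $Q\Theta=\Theta Q^{\mathsf T}$ and $dF=Q^{\mathsf T}(d\tilde F)Q$.

**(i) Terms with $\Phi$ and $B$ held fixed.** By (21) and $\tilde FQ=F$, these give $\Phi$ times

$$
-\operatorname{Tr}\Big(\Sigma^{-1}\sum_i\frac{z_iz_i^{\mathsf T}-\Sigma}{\tilde t_i-w}\,B\Big)=\tilde m\operatorname{Tr}B-\operatorname{Tr}\big(\Sigma^{-1}(F-C_YQ)\Theta^{-1}\big).
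$$

**(ii) Derivatives of $B$.** The derivative of $\tilde F$ in the $k$-th coordinate of $z_i$ is $(e_kz_i^{\mathsf T}+z_ie_k^{\mathsf T})/(\tilde t_i-w)$. Also $dB^{\mathsf T}=\Theta^{-1}(dF)\Theta$. These terms therefore give $\Phi$ times

$$
\sum_i\frac{(\operatorname{Tr}B)\,z_i^{\mathsf T}Q\Theta z_i+z_i^{\mathsf T}QQ^{\mathsf T}z_i}{(\tilde t_i-w)^2}=(m-\tilde m)\operatorname{Tr}B+\operatorname{Tr}F'.
$$

**(iii) Derivatives of $\Phi$.** Let $\mathcal D=\sum_i(\tilde t_i-w)^{-1}(B^{\mathsf T}z_i)\cdot\nabla_{z_i}$. Then

$$
\mathcal D\tilde F(x)=B^{\mathsf T}\Lambda+\Lambda B,\qquad \Lambda=\frac{\tilde F(x)-\tilde F(w)}{x-w}.
$$

By (22), $m(x)=\tilde m(x)-\partial_x\log\det(I_d-\Theta\tilde F(x))$. Hence

$$
\mathcal Dm(x)=\partial_x\operatorname{Tr}\big(Q(x)\Theta\,\mathcal D\tilde F(x)\big)=2\,\partial_x\operatorname{Tr}\big(Q(x)^{\mathsf T}\Lambda Q(w)\big)=2\,\partial_x\operatorname{Tr}\frac{F(x)-F(w)}{x-w}.
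$$

These terms contribute $\sum_{x\in\mathcal W}\Phi_x\,\mathcal Dm(x)$.

When the three parts are added, $\tilde m$ cancels. Since $\operatorname{Tr}B=\operatorname{Tr}\Theta^{-1}+\operatorname{Tr}F$, what remains is affine in $F$, with coefficients that depend only on $t$. We can therefore average over the *other* family of Gaussians, $(g_j)$. By (21), this replaces $F$ by $C_W+mI_d$.

After this replacement, the expression

$$
m\operatorname{Tr}B-\operatorname{Tr}\big(\Sigma^{-1}(F-C_YQ)\Theta^{-1}\big)
$$

is a real quadratic polynomial in $m$ with leading coefficient $d$. At $m=w_0$ we have $F-C_YQ=w_0\Sigma Q$, so the polynomial vanishes there. It thus equals $d(m-w_0)(m-\bar w_0)$. Dividing by $d$, we obtain

$$
\mathbb E\Big[\Phi\cdot\big(m'+(m-w_0)(m-\bar w_0)\big)+2\sum_{x\in\mathcal W}\Phi_x\,\partial_x\frac{m(x)-m(w)}{x-w}\Big]=0. \tag{24}
$$

### C.4 Moments and conclusion

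We have

$$
m'(w)=\sum_j\frac1{(t_j-w)^2},\qquad \partial_x\frac{m(x)-m(w)}{x-w}=\sum_j\frac1{(t_j-w)(t_j-x)^2}.
$$

Both are bounded by $C|m(w)|$, with $C$ depending only on $x$ and $w$. For $q\in\mathbb N$ and $0<\varepsilon<1$, take

$$
\Phi=\bar m^2\varpi,\qquad \varpi=\frac{(1+|m|^2)^q}{(1+\varepsilon|m|^2)^{q+3}}.
$$

This choice is allowed in (24), by a cutoff and dominated convergence. Since $|\nabla\Phi|\le C_q(1+|m|)\varpi$, equation (24) gives

$$
\mathbb E\big[|m|^4\varpi\big]\le C_q\,\mathbb E\big[(1+|m|^3)\varpi\big].
$$

The left side is therefore bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ shows that $m(w)$ has all moments. By dominated convergence, (24) then holds for all polynomials $\Phi$.

Finally, recall that $\operatorname{Im}w_0=\pi\rho(E)$, and put

$$
\mathfrak m(w)=\frac{m\big(w/(\pi\rho(E))\big)-\operatorname{Re}w_0}{\pi\rho(E)}.
$$

This is a Nevanlinna function generated by the points $\pi\rho(E)t_j$. For it, (24) is exactly the hierarchy in Fact 2. Hence these points form a $\mathrm{Sine}_1$ process for almost every $E$. Every subsequential limit of $\Pi_n$ is therefore $\mathrm{Sine}_1$. ∎
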